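\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
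\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\par\medskip\emph{#1}\par\smallskip}

\title[Miyaoka's equality for nef polarizations]
{Minimal projective varieties satisfying\\ Miyaoka's equality for nef polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a minimal projective klt variety of dimension $n$, and let
$H_1,\dots,H_{n-2}$ be nef divisors such that the sum of any $k$ of them has
numerical dimension at least $k+2$. We determine exactly when
$(3c_2-c_1^2)H_1\cdots H_{n-2}=0$. In that case $K_X$ is semi-ample of Kodaira
dimension at most two, and $X$ has a crepant birational contraction onto a
quasi-\'etale quotient of an abelian variety, of an abelian scheme over a curve,
or of the product of an abelian variety with a two-dimensional ball quotient.
For ample $H_i$ this is a theorem of Iwai, Matsumura and M\"uller.
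None of the bounds on the numerical dimensions can be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $X$ be a complex projective klt variety of dimension $n$ with nef canonical
divisor. Miyaoka's inequality \cite{Miy87}, in the form proved in \cite{IMM24},
says that the class
\[
M(X):=3\widehat c_2(\Omega_X^{[1]})-\widehat c_1(\Omega_X^{[1]})^2
\]
is non-negative on products of ample divisors. By continuity it is non-negative
on products of nef divisors, so the equality case can be posed on the whole nef cone.

\begin{prob}\label{prob}
Describe $X$ when there are nef divisors $H_1,\dots,H_{n-2}$ with
\begin{equation}\label{eq-M}
M(X)\,H_1\cdots H_{n-2}=0 .
\end{equation}
\end{prob}

Call a normal projective variety \emph{standard} if it has a finite
quasi-\'etale cover of one of the following types:
\begin{itemize}
\item[(i)] an abelian variety;
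\item[(ii)] an abelian scheme over a curve of general type;
\item[(iii)] the product of an abelian variety and a smooth surface uniformized
by the unit ball in $\C^2$.
\end{itemize}
Iwai, Matsumura and M\"uller \cite[Theorem~1.2]{IMM24} proved that $X$ is
standard if \eqref{eq-M} holds with all $H_i$ ample. In this paper we remove the
ampleness assumption.

Some positivity has to be kept. For a non-empty set $I\subset\{1,\dots,n-2\}$
put $H_I:=\sum_{i\in I}H_i$, and let $\nu$ denote the numerical dimension.
Following \cite{SvH23,HX23}, a collection of nef divisors $H_1,\dots,H_{n-2}$ is
\emph{supercritical} if
\[
\nu(H_I)\ge |I|+2\quad\text{for every } I,
\]
and \emph{critical} if $\nu(H_I)\ge|I|+1$ for every $I$. Nef and big divisors
always form a supercritical collection, but the members of a supercritical
collection need be neither big nor semi-ample. A proper closed subset $Z\subset X$
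is \emph{negligible} if $T\cdot H_1\cdots H_{n-2}=0$ for every subvariety
$T\subset Z$ of dimension $n-2$. A negligible prime divisor is called \emph{null}.

\begin{thm}[Main Result]\label{thm-main}
Let $X$ be a projective klt variety of dimension $n\ge3$ with $K_X$ nef, and let
$H_1,\dots,H_{n-2}$ be a supercritical collection of nef $\Q$-Cartier divisors.

\smallskip
$(A)$ Miyaoka's equality \eqref{eq-M} holds if and only if there is a birational
map $\phi\colon X\dashrightarrow Y$ to a standard variety which is an open
embedding outside a negligible subset of $X$.

\smallskip
$(B)$ In that case $\phi$ can be chosen to be a crepant birational contraction
whose exceptional divisors are exactly the null divisors. In particular $K_X$ is
semi-ample, and $\nu(K_X)=\kappa(K_X)$ is $0$, $1$ or $2$ according as $Y$ is of
type {\rm(i)}, {\rm(ii)} or {\rm(iii)}.

\smallskip
$(C)$ The assumption on the $H_i$ is optimal. For every $n\ge3$ and every $I$,
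there is a smooth minimal variety, birational to no standard variety, which
satisfies \eqref{eq-M} for a collection with $\nu(H_I)=|I|+1$ and
$\nu(H_J)\ge|J|+2$ for all $J\ne I$.
\end{thm}

For a single polarization the map $\phi$ is a morphism.

\begin{cor}\label{cor-single}
Let $X$ be as above, and let $H$ be a nef and big $\Q$-Cartier divisor. Let
$\phi\colon X\to Y$ be the birational morphism defined by the semi-ample divisor
$K_X+H$. Then $M(X)H^{n-2}=0$ if and only if $Y$ is standard and
$\nu(H|_E)\le n-3$ for every $\phi$-exceptional prime divisor $E$.
\end{cor}

The contraction is needed in each of the three cases. Let $E$ be the elliptic
curve with an action of $\mu_3$ fixing the origin, and let $X_0$ be the crepant
resolution of $E^3/\mu_3$. For a curve $C$ of general type and a ball quotient
surface $S$, the manifolds $X_0$, $X_0\times C$ and $X_0\times S$ satisfy
\eqref{eq-M} for a nef and big divisor. They are smooth and contain rational
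curves, so they are not standard.

Below the supercritical range we do not classify the equality case, but the
bound on the numerical dimension persists in the following form.

\begin{thm}\label{thm-critical}
Let $X$ be a projective klt variety of dimension $n\ge 3$ with $K_X$ nef, and let
$H_1,\dots,H_{n-2}$ be a critical collection of nef $\Q$-Cartier divisors with
$K_X^2H_1\cdots H_{n-2}>0$. If \eqref{eq-M} holds, then $\nu(K_X)=2$.
In particular, if $X$ is of general type, then $M(X)H^{n-2}>0$ for every nef
$\Q$-Cartier divisor $H$ with $\nu(H)\ge n-1$.
\end{thm}

The last assertion fails for $\nu(H)=n-2$, as one sees on the product of a ball
quotient surface with a canonically polarized manifold.

We now compare these statements with earlier work. The theorem of \cite{IMM24}
has been extended to K\"ahler classes on compact K\"ahler manifolds in
\cite[Theorem~5.4]{IJZ26}. M\"uller \cite{Mul26} characterized products of abelian
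varieties with ball quotients of any dimension by means of the ample classes
$K_X+\varepsilon H$. For semi-ample $K_X$, he and Hao--Schreieder \cite{HS21} also
obtained birational statements for polarizations built from $K_X$. When
$K_X\equiv0$, Corollary~\ref{cor-single} is essentially contained in
\cite{SBW94,LT18}, because $H$ is then semi-ample. In general the $H_i$ define no
morphism and are unrelated to $K_X$, and the model $Y$ has to be constructed.
A proof of the abundance conjecture has recently been announced \cite{OAI26};
we do not use it.

\subsection{Overview and outline of proofs}

We construct $Y$ and show that it satisfies \eqref{eq-M} for an ample divisor.
The theorem of \cite{IMM24} then applies to $Y$. As in \cite{Miy87,IMM24}, the
starting point is that \eqref{eq-M} forces equality in Bogomolov's inequality for
the Harder--Narasimhan pieces of $\Omega_X^{[1]}$. Three problems then arise that
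are absent for ample polarizations.

First, this equality no longer implies flatness. In Section~\ref{sec-flat} we
exchange the $H_i$ for an ample divisor, one at a time, at the cost of modifying
the sheaf along null divisors. The modifications follow Langton \cite{Lgt75} and
Chen--Sun \cite{CS20}. The first half of the exchange is a higher rank form of the
local Hodge index inequality of Shenfeld--van Handel and Hu--Xiao
\cite{SvH23,HX23}. The second half handles divisors that are not big, and uses
twisted vector fields on the universal complete intersection as in \cite{Voi96}.
For a single nef and big class, an analytic approach to the equality case of
Bogomolov's inequality is developed in \cite{Jin26}.

Second, the null divisors must be contracted without changing $K_X$. This is done
in Section~\ref{sec-contr}. The key point is a volume estimate, proved with
Monge--Amp\`ere equations in the manner of \cite{Eno88,Cao13,Gue16} and with a
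special Fujita approximation (cf.\ \cite{Tru26}).

Third, the filtration may degenerate along subvarieties of codimension two in $Y$
that the $H_i$ do not detect. We exclude this in Section~\ref{sec-proof}. For
$\nu(K_X)=1$ we apply the exchange argument a second time, relative to the Iitaka
fibration. For $\nu(K_X)\ge2$ we adapt a splitting argument of
Loray--Pereira--Touzet \cite{LPT18}.

\section{Preliminary results}

\subsection{Notation and conventions}

We work over $\C$. Nef divisors are $\Q$-Cartier $\Q$-divisors, and pull-backs are
usually omitted from the notation. An \emph{alteration} is a generically finite
surjective morphism from a smooth projective variety. Intersection numbers on an
alteration are divided by its degree. Preimages of negligible sets under
alterations are negligible.

The letter $W$ denotes a smooth projective variety of dimension $n$, and $B$ a very
ample divisor on it. A \emph{nef product} of degree $k$ is a product of $k$ nef
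divisors. We write $E=P_\sigma(E)+N_\sigma(E)$ for the divisorial Zariski
decomposition of a pseudo-effective divisor, and call $E$ \emph{movable} if
$N_\sigma(E)=0$. A movable divisor is pseudo-effective on every prime divisor, and
a limit of positive multiples of distinct prime divisors is movable
\cite[Chapter~III]{Nak04}.

We use the theorem of Campana--P\u aun \cite{CP19} in the following form. If $D$ is
a reduced snc divisor and $K_W+D$ is pseudo-effective, then every torsion-free
quotient of a tensor power of $\Omega^1_W(\log D)$ has pseudo-effective determinant.
By pushing forward, the same holds for $\Omega^{[1]}_X$ when $X$ is minimal, klt and
$\Q$-factorial.

\subsection{Products of nef divisors}

Two facts are used throughout.
\begin{itemize}
\item[(H)] (Hodge index theorem.) Let $\zeta$ be a nef product of degree $n-2$, and
let $L$ be nef with $L\zeta\not\equiv0$. If $EL\zeta=0$, then $E^2\zeta\le0$. In case
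of equality, $(E-\lambda L)\zeta\equiv0$ for some $\lambda$, and $\lambda=0$ if
$L^2\zeta>0$.
\item[(P)] (\cite{HX22}.) A nef product $L_1\cdots L_k$ is numerically non-trivial if
and only if $\nu(L_I)\ge|I|$ for all $I$.
\end{itemize}
Put $\beta:=H_1\cdots H_{n-2}$. By (P), a critical collection satisfies
$LH_j\beta>0$ for every nef and big $L$. A supercritical collection satisfies
$LH_j\beta>0$ for every nef $L\not\equiv0$, and $L^2\beta>0$ whenever $\nu(L)\ge2$.

\begin{lem}\label{lem-descent}
Let $L$ be nef with $LH_j\beta>0$ for all $j$. Let $E$ be an $\R$-divisor such that
$EL\beta=0$ and $E^2L\zeta\ge0$ for all nef products $\zeta$ of degree $n-3$. Then
$ELB^{n-2}=0$.
\end{lem}

\begin{proof}
Suppose that $EL\beta'=0$, where $\beta'=H_j\zeta$ is obtained from $\beta$ by
replacing some factors with $B$. Since $H_j^2L\zeta=LH_j\beta'>0$, (H) gives
$EL\zeta\equiv0$. Hence $H_j$ can be replaced with $B$ as well.
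\end{proof}

\begin{lem}\label{lem-null}
Assume that the $H_i$ are critical, and let $L$ be nef and big.
\begin{itemize}
\item[$(1)$] If $E$ is pseudo-effective and $EL\beta=0$, then $E\equiv N_\sigma(E)$.
\item[$(2)$] There are finitely many null divisors. There is $c>0$ such that
$\Sigma B\beta\ge c\,\Sigma B^{n-1}$ for every other prime divisor $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
If $P$ is movable and $PL\beta=0$, then $PLB^{n-2}=0$ by Lemma~\ref{lem-descent}.
As $L$ is big, $PB^{n-1}=0$, so $P\equiv0$. This proves (1). If (2) failed, a limit of
classes $\Sigma_k/(\Sigma_kB^{n-1})$, with distinct $\Sigma_k$, would be a non-zero
movable class orthogonal to $B\beta$.
\end{proof}

\subsection{Higgs sheaves}

Let $D$ be a reduced snc divisor on $W$. A \emph{Higgs sheaf} on $(W,D)$ will mean a
torsion-free sheaf $\cV$ with a nilpotent Higgs field
$\theta\colon\cV\to\cV\otimes\Omega^1_W(\log D)$, possibly zero. We write $r=\rk\cV$
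and $\Delta(\cV)=c_1(\cV)^2-2r\ch_2(\cV)$. For a nef product $\alpha$ of degree $n-1$,
put
\[
\eta_\alpha(\cV):=\sup_{\cS}\Big(c_1(\cS)-\frac{\rk\cS}{r}c_1(\cV)\Big)\alpha\ \ge0,
\]
where $\cS$ runs over the $\theta$-invariant subsheaves. Thus $\eta_\alpha=0$ means
$\alpha$-semistability. Harder--Narasimhan filtrations exist for such $\alpha$
\cite{GKP16a}. By Galois descent they are compatible with alterations, so
$\eta_\alpha$ is invariant under pull-back. Since $kB-c_1(\cS)$ is pseudo-effective
for some $k$ independent of $\cS$, the number $\eta_\alpha$ varies continuously when
small positive multiples of $B$ are added to the factors of $\alpha$.

If all factors of $L\zeta$ are ample and $\cV$ is $L\zeta$-semistable, then
$\Delta(\cV)\zeta\ge0$ by Bogomolov's inequality for logarithmic Higgs sheaves
\cite[Theorem~7.6]{Lan22} (see also \cite{Moc06}). We need the following variant of
\cite[Theorem~5.1]{Lan04} with two polarizations.

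\begin{prop}\label{prop-star}
Let $\zeta$ be a nef product of degree $n-2$, and let $L,L'$ be nef with
$LL'\zeta>0$. Then
\begin{equation}\label{eq-star}
\Delta(\cV)\zeta\ \ge\ -\frac{4r\,\eta_{L\zeta}\,\eta_{L'\zeta}}{LL'\zeta}
+\frac{4\,L^2\zeta}{(LL'\zeta)^2}\,\eta_{L'\zeta}^2 .
\end{equation}
In particular, if $L\zeta\not\equiv0$ and $\cV$ is $L\zeta$-semistable, then
$\Delta(\cV)\zeta\ge0$.
\end{prop}

\begin{proof}
By continuity we may assume that all divisors are ample. Let $\cG_1,\dots,\cG_l$ be
the $L'\zeta$-Harder--Narasimhan pieces, of ranks $r_i$. Put
$\xi_i=c_1(\cG_i)/r_i-c_1(\cV)/r$, $a_i=\xi_iL'\zeta$ and $b_i=\xi_iL\zeta$. We have
\begin{equation}\label{eq-add}
\Delta(\cV)/r=\sum\Delta(\cG_i)/r_i-\sum r_i\xi_i^2 ,
\end{equation}
and $\Delta(\cG_i)\zeta\ge0$. The class $\xi_i-(a_i/LL'\zeta)L$ is orthogonal to
$L'\zeta$, so (H) yields
\[
\xi_i^2\zeta\le \frac{2a_ib_i}{LL'\zeta}-\frac{a_i^2\,L^2\zeta}{(LL'\zeta)^2}.
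\]
The $a_i$ decrease and the partial sums of the $r_ib_i$ are at most $\eta_{L\zeta}$.
Summation by parts gives
$\sum r_ia_ib_i\le(a_1-a_l)\eta_{L\zeta}\le2\eta_{L'\zeta}\eta_{L\zeta}$. Finally
$\sum r_i|a_i|=2\eta_{L'\zeta}$, so $r\sum r_ia_i^2\ge4\eta_{L'\zeta}^2$. This proves
\eqref{eq-star}. For the last assertion take $L'=B$.
\end{proof}

We say that $\cV$ is \emph{$\zeta$-flat} if $\Delta(\cV)\zeta=0$ and $\cV$ is
$L\zeta$-semistable for some nef $L$ with $L^2\zeta>0$. By \eqref{eq-star}, it is then
$L'\zeta$-semistable for every nef $L'$.

For $\cG\subset\Omega^1_W$ we give $\cG\oplus\cO_W$ the Higgs field
$(a,b)\mapsto(0,a)$. If $\cG$ is semistable of positive slope, then $\cG\oplus\cO_W$ is
a stable Higgs sheaf. This also holds on klt varieties
\cite[Proposition~2.8]{IMM24}.

\subsection{\texorpdfstring{$\Q$}{Q}-Chern classes}\label{ss-chern}

Let $X$ be projective and klt, and let $X^\circ$ be the locus of quotient
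singularities. Its complement has codimension at least three. An alteration
$W\to X$ is \emph{adapted} if over $X^\circ$ it lifts locally to the smooth
quasi-\'etale charts. Every alteration dominating a global Mumford cover is adapted
\cite[Section~3]{GKPT19}. Over $X^\circ$ the cotangent bundles of the charts pull back
to a locally free subsheaf of $\Omega^1_W$. Let $\Omega_X^W\subset\Omega^1_W$ be its
largest extension to $W$, which is reflexive. By the construction of $\Q$-Chern
classes, the Chern classes of $\Omega^W_X$ compute those of $\Omega_X^{[1]}$ against
products of divisors from $X$.

If two sheaves on $W$ agree outside a negligible set, then they have the same
$c_1\beta$, $c_1^2\beta$ and $c_2\beta$. Indeed, their Chern classes differ by cycles
supported on that set.

\begin{lem}\label{lem-surface}
Let $h\colon T\to S$ be an alteration of a projective surface, and let $\cE$ be a
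vector bundle on $S$. Let $\cE'$ be a vector bundle on $T$ which agrees with $h^*\cE$
outside the preimage of a finite set. Then $\Delta(\cE')\ge\Delta(h^*\cE)$ and
$\ch_2(\cE')\le\ch_2(h^*\cE)$.
\end{lem}

\begin{proof}
Trivialize $\cE$ on a neighbourhood of the finite set. Gluing $\cE'$ over this
neighbourhood to the trivial bundle, we get a bundle $\cE''$ with
$[\cE']-[h^*\cE]=[\cE'']-[\cO_T^{r}]$ in $K$-theory. The divisor $G=c_1(\cE'')$ is
$h$-exceptional, so $\Delta(\cE')-\Delta(h^*\cE)=\Delta(\cE'')$. This is non-negative,
because $\cE''$ is semistable for the pull-back of an ample divisor. The second
inequality follows since $G^2\le0$.
\end{proof}

\begin{lem}\label{lem-divisor}
Let $\cV$ be reflexive on $W$, and let $\Sigma$ be a prime divisor. Let
$\widetilde\Sigma\to\Sigma$ be a resolution on which the pull-back of $\cV$ modulo
torsion is a vector bundle $\cU$. Then
$\Delta(\cV)\Sigma\zeta\ge\Delta(\cU)\zeta$ for every nef product $\zeta$ of degree
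$n-3$ on $W$.
\end{lem}

\begin{proof}
By continuity and cutting with general hyperplanes, we may assume $n=3$. Then $\cV$
has a locally free resolution $0\to\cE_1\to\cE_0\to\cV\to0$ and is locally free
outside a finite set. Apply Lemma~\ref{lem-surface} to $\cE_1$ and the kernel of
$\cE_0\to\cU$. It gives $\ch_2(\cU)\ge\ch_2(\cV)\Sigma$. Moreover
$c_1(\cU)^2\le c_1(\cV)^2\Sigma$, as $c_1(\cU)-c_1(\cV)$ is exceptional.
\end{proof}

\subsection{Flatness criteria for ample polarizations}\label{ss-flat}

Let $Y$ be a projective klt variety with an ample divisor $A$, and let $Y'\to Y$ be a
maximally quasi-\'etale cover \cite{GKP16b}. We use the following results.
\begin{itemize}
\item[(F1)] An $A$-semistable reflexive sheaf with $c_1A^{n-1}=0$ and
$\widehat\ch_2A^{n-2}=0$ becomes a flat vector bundle on $Y'$. If $K_Y\equiv0$ and
$\widehat c_2(\Omega_Y^{[1]})A^{n-2}=0$, then $Y$ is a quasi-\'etale quotient of an
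abelian variety \cite[Theorems~1.2 and~1.4]{LT18}.
\item[(F2)] An $A$-semistable reflexive Higgs sheaf has $\widehat\Delta A^{n-2}\ge0$. In
case of equality its endomorphism sheaf becomes locally free on $Y'$
\cite[Proposition~2.10]{IMM24}. If the sheaf is $\cG\oplus\cO_Y$, then $\cG$ becomes
locally free, being a direct summand of the endomorphism sheaf.
\end{itemize}

\section{Higgs sheaves with vanishing discriminant}\label{sec-flat}

In this section $\cV$ is a reflexive Higgs sheaf on $(W,D)$ and $n\ge3$. An
\emph{admissible cover of order $m$} is a finite surjective morphism $g\colon W'\to W$,
with $W'$ smooth, such that each component $D_j$ of $D$ satisfies $g^*D_j=mD_j'$ with
$D_j'$ prime, and $D'=\sum D'_j$ is snc. Kawamata's construction
\cite[Theorem~1-1-1]{KMM87} gives a Galois admissible cover of every order. The $D_j'$
are connected there because $D_j$ meets all the auxiliary ample branch divisors, whose
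inertia groups generate the abelian Galois group. Compositions of admissible covers are
admissible.

\subsection{Restriction to divisors}

Let $G$ be a component of $D$. The sheaf $\cV|_G$ is torsion-free, and carries the
operator $\theta|_G$ with values in $\Omega^1_W(\log D)|_G$. Semistability and $\eta$
for $\cV|_G$ refer to subsheaves invariant under this operator. If the residue along
$G$ vanishes, the operator is just the pulled back Higgs field.

Let $\cS\subset\cV|_G$ be saturated and invariant of rank $s$. On an admissible cover
of order $m$, let $\cV^\sharp$ be the kernel of the map from $g^*\cV$ onto the pull-back
of $\cV|_G/\cS$ to $G'$. It is a reflexive Higgs sheaf on $(W',D')$. For a nef product
$\zeta$ of degree $n-2$, the Grothendieck--Riemann--Roch formula gives
\begin{equation}\label{eq-elem}
\Delta(\cV^\sharp)\zeta=\Delta(\cV)\zeta
-\frac{2r}{m}\Big(c_1(\cS)-\frac sr c_1(\cV|_G)\Big)\zeta|_G-\frac{s(r-s)}{m^2}G^2\zeta .
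\end{equation}

\begin{lem}\label{lem-restr}
$(1)$ If $L$ is nef and $L^2\zeta>0$, then for every $m\ge1$
\[
\frac{2r}{m}\eta_\zeta(\cV|_G)\le\Delta(\cV)\zeta
+\frac{4r}{L^2\zeta}\Big(\eta_{L\zeta}(\cV)+\frac rm GL\zeta\Big)^2
+\frac{r^2}{m^2}\max\{0,-G^2\zeta\}.
\]
In particular, if $\cV$ is $\zeta$-flat, then $\cV|_G$ is $\zeta$-semistable.

$(2)$ Let $L\gamma$ be a nef product of degree $n-2$ with $L\gamma|_G\not\equiv0$. If
$\cV|_G$ is $L\gamma$-semistable, then $\Delta(\cV)G\gamma\ge0$.
\end{lem}

\begin{proof}
(1) Since $\cV^\sharp\subset g^*\cV$ and $c_1(\cV^\sharp)=c_1(\cV)-\frac{r-s}{m}G$, we
have $\eta_{L\zeta}(\cV^\sharp)\le\eta_{L\zeta}(\cV)+\frac rmGL\zeta$. Combine
\eqref{eq-elem} with \eqref{eq-star} for $\cV^\sharp$ and $L'=L$. For the last assertion
let $m\to\infty$.

(2) The residue is a nilpotent endomorphism of $\cV|_G$ commuting with $\theta|_G$. The
kernels of its powers give a filtration with semistable torsion-free pieces of equal
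slope. The residue vanishes on these pieces, so they are Higgs sheaves on
$(G,(D-G)|_G)$. Now use \eqref{eq-add}, Proposition~\ref{prop-star} and (H).
\end{proof}

\subsection{Parabolic modifications}

Let $N=\sum N_i$ be a sum of components of $D$. A \emph{modification} of $\cV$ along $N$
is a reflexive Higgs sheaf $\cV'$ on an admissible cover which is identified with
$g^*\cV$ outside $N'=\sum N_i'$. It is \emph{parabolic} if its stalk at the generic point
of each $N_i'$ has a basis $z^{b_1}e_1,\dots,z^{b_r}e_r$, where $z$ is a local equation
of $N'_i$ and the $e_k$ are rational sections of $\cV$.

\begin{lem}\label{lem-min}
Let $\zeta$ be a nef product of degree $n-2$. If $\Delta(\cV')\zeta$ is bounded below on
the parabolic modifications along $N$, then one of them is $\zeta$-semistable on every
component of $N'$.
\end{lem}

\begin{proof}
Rescale the $e_k$ so that $0\le b_k<m$. A parabolic modification is then described by
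three pieces of data:
\begin{itemize}
\item a modification $\cV_0$ on $W$ itself, spanned by the $e_k$;
\item a flag of saturated invariant subsheaves in each $\cV_0|_{N_i}$;
\item weights $0\le a_{i,1}\le a_{i,2}\le\dots\le1$, namely the values $b_k/m$, attached
to the graded pieces $\Gr_{i,j}$ of the flags.
\end{itemize}
For fixed $\cV_0$ and flags, the weights range over a product $\Pi$ of simplices. Every
rational point of $\Pi$ defines a parabolic modification on a Galois admissible cover,
and the vertices define modifications on $W$. The Chern classes of $\cV'$ are the
parabolic Chern classes \cite[Section~3.1]{Moc06}:
\begin{align*}
c_1(\cV')&=c_1(\cV_0)-\sum a_{i,j}\rk(\Gr_{i,j})N_i,\\
\ch_2(\cV')&=\ch_2(\cV_0)-\sum a_{i,j}\,c_1(\Gr_{i,j})
+\tfrac12\sum a_{i,j}^2\rk(\Gr_{i,j})N_i^2\\
&\qquad+\sum a_{i,j}a_{i',j'}\,r^T_{j,j'}\,[T].
\end{align*}
Here $c_1(\Gr_{i,j})$ is pushed forward from $N_i$, the variety $T$ runs over the
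components of $N_i\cap N_{i'}$ with $i<i'$, and $r^T_{j,j'}$ are the ranks of the bigraded
pieces along $T$. Thus $\Delta(\cV')\zeta$ is a rational polynomial of degree at most two
on $\Pi$. There are only finitely many possibilities for $\Pi$ and for the homogeneous
quadratic part.

Take a minimizing sequence, with polynomials $f_1,f_2,\dots$. We may assume that $\Pi$ and
the quadratic part are constant. The values at the vertices lie in a fixed discrete subgroup
of $\Q$ and are bounded below. After passing to a subsequence, they are non-decreasing at
every vertex. Then $f_k-f_1$ is affine and non-negative at the vertices, so $f_k\ge f_1$ on
$\Pi$. Hence the infimum is $\min_\Pi f_1$. It is attained at a rational point, since the
critical set of $f_1$ on each face is defined by rational linear equations.

Realize a minimizer $\cV'$ on a Galois cover, and suppose that $\cV'|_{N_i'}$ is not
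semistable. Its maximal destabilizing subsheaf is Galois invariant. Decomposing it under
the inertia group and descending each eigenspace, we can choose the basis $z^{b_k}e_k$ so
that part of it spans this subsheaf generically. The corresponding sheaf $(\cV')^\sharp$ is
therefore a parabolic modification of $\cV$. By \eqref{eq-elem} it has smaller
$\Delta\zeta$ if the order of the further cover is large, a contradiction.
\end{proof}

\subsection{Surfaces in complete intersection threefolds}

\begin{lem}\label{lem-ci}
Let $n\ge4$, let $L_1,\dots,L_{n-3}$ be very ample on $W$, and let $\delta>0$. For $m\gg0$,
let $V$ be the threefold cut out by very general elements of the spaces
$\operatorname{Sym}^mH^0(W,L_j)$. Then every prime divisor $Z$ on $V$ satisfies one of the
following$:$
\begin{itemize}
\item[$(1)$] $Z$ is the restriction of a prime divisor of $W$;
\item[$(2)$] $Z+\delta\,d(Z)B|_V$ is movable, where $d(Z):=ZB^2/VB^3$.
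\end{itemize}
\end{lem}

\begin{proof}
By the Lefschetz theorem, $\operatorname{Pic}V=\operatorname{Pic}W$. Put $L=\sum L_j$, and
assume that (1) fails. We first show that $Z+L|_V$ is movable. This is clear if $Z$ deforms
inside $V$, so assume that it does not.

Let $T$ be the affine parameter space and $\cU\subset W\times T$ the universal complete
intersection. It is the total space of a vector bundle $\mathcal M$ on $W$. The bundle
$\mathcal M(L)$ is globally generated, because on projective space the kernel of
$H^0(\cO(m))\otimes\cO\to\cO(m)$ is a quotient of a sum of copies of $\Omega^1(1)$. The
relative Hilbert scheme has countably many components and $V$ is very general. Hence the
deformations of $Z$ sweep out a prime divisor $\cZ\subset\cU$ for which $V$ is a general
fibre, and $\cZ|_V\equiv kZ$ for some $k\ge1$.

If $\cZ$ did not dominate $W$, it would be the preimage of a prime divisor, and (1) would
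hold by Bertini's theorem. So some section $v$ of $\mathcal M(L)$, viewed as a twisted vector
field along the fibres of $\cU\to W$, is transverse to $\cZ$ at a general point. The equation
$s$ of $\cZ$ is a section of a line bundle pulled back from $W$. Therefore $v(s)$ is a well
defined section of $\cO(\cZ+L)$, and it does not vanish on $\cZ$. It follows that
$|\cZ|_V+L|_V|$ has no fixed component. Thus $kZ+L|_V$ is movable, and so is $Z+L|_V$.

It remains to show that $d(Z)$ exceeds any given constant $d_0$ once $m$ is large. Suppose
that $d(Z)\le d_0$, and write $\cO_V(Z)=\cE|_V$ for a line bundle $\cE$ on $W$. With respect
to $BL_1\cdots L_{n-3}$, the class $c_1(\cE)+L$ has non-negative square and bounded
intersection with $B$. By the Hodge index theorem, $\cE$ lies in a bounded family independent
of $m$. For $m\gg0$, the Koszul complex and Serre duality and vanishing show that
$H^0(W,\cE)\to H^0(V,\cE|_V)$ is surjective. Then (1) holds, a contradiction.
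\end{proof}

\subsection{Exchange of polarizations}

\begin{thm}\label{thm-exchange}
Let $\beta=H_1\cdots H_{n-2}$ be the product of a supercritical collection on $W$, and assume
that $D$ contains all null divisors. Suppose that one of the following holds$:$
\begin{itemize}
\item[$(a)$] $\cV$ is $\beta$-flat;
\item[$(b)$] $\theta=0$, $\Delta(\cV)\beta=0$, and $\cV$ is a numerically flat vector bundle on
the general fibres of a morphism from $W$ onto a curve $C$.
\end{itemize}
Then $\cV$ has a modification $\cV'$ along null divisors such that $\Delta(\cV')\zeta=0$ for
every nef product $\zeta$. In case $(a)$, the sheaf $\cV'$ is semistable for every nef product.
\end{thm}

\begin{proof}
In case (b), call a prime divisor \emph{horizontal} if it dominates $C$. In case (a) no
divisor is called horizontal. A sheaf which is numerically flat on the general fibres $F$ is
semistable for every nef product having $F$ as a factor. By Proposition~\ref{prop-star},
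continuity and Lemma~\ref{lem-divisor}, such a sheaf satisfies
\begin{equation}\label{eq-hor}
\Delta\cdot\zeta\ge0\quad\text{and}\quad\Delta\cdot\Sigma\zeta'\ge0
\end{equation}
for all horizontal $\Sigma$ and all nef products $\zeta,\zeta'$.

We modify only along null divisors that are not horizontal. This preserves (a) and (b). After
each modification we replace $W$ with the cover, and $B$ with a very ample divisor on it that
is a multiple of the pull-back. Write $H=H_1$, $\gamma=H_2\cdots H_{n-2}$ and
$\Delta=\Delta(\cV)$. For small rational $t>0$, put
\[
L_j:=H_j+t^{2^j}B,\qquad \gamma_t:=L_2\cdots L_{n-2}=\sum_Jt^{w(J)}\gamma_J .
\]
Here $J\subset\{2,\dots,n-2\}$, the product $\gamma_J$ is obtained from $\gamma$ by replacing
$H_j$ with $B$ for $j\in J$, and the exponents $w(J)=\sum_{j\in J}2^j$ are distinct. Below,
$o(1)$ denotes a quantity which tends to $0$ with $t$, uniformly in all choices made after $t$.

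\step{Step 1: After a modification, $\Delta\Sigma\gamma_t\ge-o(1)\,\Sigma B^2\gamma_t$ for
every null divisor $\Sigma$.}

For horizontal $\Sigma$ this follows from \eqref{eq-hor}. For the others, define the
\emph{level} of $\Sigma$ as the set $J$ with least $w(J)$ such that
$\gamma_J|_\Sigma\not\equiv0$. We treat the levels in order of increasing $w$.

Fix $J$. Put $H_*=H$ if $J=\emptyset$, and $H_*=H_j$ for some $j\in J$ otherwise. Then
$H_*\gamma_J$ is numerically trivial on all divisors of level $J$. Hence modifications along
them do not change $\eta_{H_*B\gamma_J}$. Since $H_*^2B\gamma_J>0$, inequality \eqref{eq-star}
bounds $\Delta B\gamma_J$ from below on these modifications. By Lemmas~\ref{lem-min}
and~\ref{lem-restr}(2), one of them satisfies $\Delta\Sigma\gamma_J\ge0$ for all $\Sigma$ of
level $J$. Later modifications do not affect this inequality, as $\gamma_J$ is numerically
trivial on divisors of later levels. In the expansion of $\Delta\Sigma\gamma_t$, all terms of
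order less than $w(J)$ vanish, while $\Sigma B^2\gamma_t$ has order exactly $w(J)$. The claim
follows. From now on $\cV$ is fixed.

\step{Step 2: The same estimate holds uniformly for all prime divisors $\Sigma\subset W$.}

We may assume that $\Sigma$ is neither null nor horizontal. Take a log resolution of $D+\Sigma$
on which the pull-back $\widetilde\cV$ of $\cV$ modulo torsion is locally free. The sheaf
$\widetilde\cV$ again satisfies (a) or (b). Its restriction to the strict transform of $\Sigma$
is $\beta$-semistable. In case (a) this is Lemma~\ref{lem-restr}(1). In case (b) it follows from
\eqref{eq-elem} as $m\to\infty$, because $\Delta(\widetilde\cV^\sharp)\beta\ge0$ by
\eqref{eq-hor}. Lemmas~\ref{lem-restr}(2) and~\ref{lem-divisor} now give
$\Delta\Sigma\gamma\ge0$. Therefore $\Delta\Sigma\gamma_t\ge-o(1)\Sigma B^{n-1}$. By
Lemma~\ref{lem-null}(2), $\Sigma B^{n-1}$ is at most a constant times $\Sigma B^2\gamma_t$.

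\step{Step 3: There is a smooth threefold $V\subset W$, of class proportional to $\gamma_t$,
such that $\Delta Z\ge-o(1)ZB^2$ for every prime divisor $Z$ on $V$.}

If $n=3$, take $V=W$. Otherwise apply Lemma~\ref{lem-ci} to very ample multiples of the $L_j$,
with $\delta=t$. Thus $V$ is cut out by divisors $V_j\in|m_jL_j|$ with $m_j$ large. On an
intersection of some of the $V_j$, we divide all intersection numbers by the product of the
corresponding $m_j$. Surfaces of type (1) in Lemma~\ref{lem-ci} are covered by Step 2.

For a surface $Z$ of type (2), the divisor $P=Z+2t\,d(Z)B|_V$ is the sum of a movable and an
ample divisor. A large multiple $kP$ is big and has no fixed component, and a general member
$Z'\in|kP|$ is prime. As $\Delta B\gamma_t$ is bounded, it suffices to prove the estimate for
$Z'$. In case (b), the surface $Z'$ is horizontal and \eqref{eq-hor} applies on $V$.

In case (a) we use the following consequence of Lemma~\ref{lem-restr}(1). Suppose that
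$\Delta\zeta$ and $\eta_{B\zeta}$ are at most $\varepsilon\le1$, and that $B^2\zeta$ is bounded
away from $0$. If $G$ is nef and $x:=GB\zeta\ge1$, then the choice
$m=\lceil x/\sqrt\varepsilon\,\rceil$ gives
\begin{equation}\label{eq-approx}
\eta_\zeta(\cV|_G)=O(\sqrt\varepsilon)\,x .
\end{equation}
On $W$ we have $\Delta H\gamma_t=o(1)$ and $\eta_{BH\gamma_t}=o(1)$ by continuity. Add $V_2$ to
$D$ and apply \eqref{eq-approx}. With $\zeta'=HL_3\cdots L_{n-2}$, we get
$\eta_{L_2\zeta'}(\cV|_{V_2})=o(1)$. On $V_2$ we also have $\Delta\zeta'=o(1)$ and
$L_2^2\zeta'\ge H_2^2\beta>0$. Hence \eqref{eq-star} gives $\eta_{B\zeta'}(\cV|_{V_2})=o(1)$.
Repeating this with the other $V_j$, we obtain $\Delta(\cV|_V)H=o(1)$ and
$\eta_{BH}(\cV|_V)=o(1)$.

Now take a log resolution of $|kP|$ and $D|_V$ on which the pull-back of $\cV$ modulo torsion is
locally free. The strict transform $G$ of $Z'$ is smooth and nef. Let $\cU$ be the Higgs bundle
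induced on $G$. For $k$ large, \eqref{eq-approx} gives $\eta_H(\cU)=o(1)Z'BH$. Since a fixed twist
of $\cV$ is globally generated, $\eta_B(\cU)=O(Z'B^2)$. By Lemma~\ref{lem-divisor} and
\eqref{eq-star} on $G$,
\[
\Delta Z'\ge\Delta(\cU)\ge-\frac{4r\,\eta_H(\cU)\,\eta_B(\cU)}{Z'BH}\ge-o(1)Z'B^2 .
\]

\step{Step 4: Conclusion.}

We have $H^3\gamma=H^2\beta>0$. Fix a rational $\tau>0$ with $H^3\gamma>3\tau H^2B\gamma$. For
small $t$, Siu's criterion \cite[Theorem~2.2.15]{Laz04} shows that $(H-\tau B)|_V$ is big. By
Step 3, $\Delta(H-\tau B)\gamma_t\ge-o(1)$. Letting $t\to0$ gives $\Delta B\gamma\le0$.

In case (a), $\cV$ is $HB\gamma$-semistable, so it is $B\gamma$-flat by
Proposition~\ref{prop-star}. In case (b), $\Delta B\gamma=0$ by \eqref{eq-hor}. The hypotheses
therefore hold for the supercritical collection $B,H_2,\dots,H_{n-2}$, whose null divisors are
among the previous ones. After $n-2$ exchanges they hold for $B^{n-2}$.

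Finally, suppose that (a) or (b) holds for a product $A\zeta$ of ample divisors. By
Proposition~\ref{prop-star} or \eqref{eq-hor}, the linear form $L\mapsto\Delta L\zeta$ is
non-negative on the ample cone. It vanishes at $A$, hence identically. So (a) or (b) holds for
$L\zeta$, for every ample $L$. It follows that it holds for all products of ample divisors, and
the theorem follows by continuity.
\end{proof}

\begin{cor}\label{cor-exchange}
Let $q\colon W\to Y$ be an alteration of a projective klt variety which contracts all null
divisors of a supercritical collection on $W$. Let $\cE$ be a reflexive $($Higgs$)$ sheaf on $Y$,
and suppose that $\cV=q^*\cE$ over the complement of a subset of codimension two in $Y$. If $\cV$
satisfies $(a)$ or $(b)$, then $\widehat\Delta(\cE)A^{n-2}\le0$ for every ample divisor $A$ on $Y$.
In case $(a)$, the sheaf $\cE$ is $A$-semistable and $\widehat\Delta(\cE)A^{n-2}=0$.
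\end{cor}

\begin{proof}
After blowing up $W$ and enlarging $D$, we may apply Theorem~\ref{thm-exchange}. The resulting
sheaf $\cV'$ still agrees with the pull-back of $\cE$ over the complement of a subset of
codimension two. Let $S\subset Y$ be a general complete intersection surface of multiples of $A$,
and let $\widehat S\to S$ be a finite cover on which $\cE|_S$ becomes locally free. Apply
Lemma~\ref{lem-surface} on an alteration of $\widehat S$ that dominates the preimage of $S$ in $W'$.
This gives $\widehat\Delta(\cE)A^{n-2}\le\Delta(\cV')A^{n-2}=0$. In case (a), the
$A^{n-1}$-semistability of $\cV'$ implies that of $\cE$, and equality follows from (F2).
\end{proof}

\section{Contraction of the null divisors}\label{sec-contr}

A small $\Q$-factorialization of a klt variety is an isomorphism over the complement of a subset of
codimension three. It does not change \eqref{eq-M}, and such a subset is negligible. We may therefore
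work in the following situation.

\begin{setup}\label{setup}
Let $X$ be a $\Q$-factorial projective klt variety of dimension $n\ge3$ with $K:=K_X$ nef, and assume
$M(X)\beta=0$, where $\beta=H_1\cdots H_{n-2}$. Assume that the collection is supercritical, or that it
is critical and $K^2\beta>0$. Let $N$ be the sum of the null divisors of $X$; there are finitely many
by Lemma~\ref{lem-null}. By (P), we have $K^2\beta>0$ if and only if $\nu(K)\ge2$, and $KH_j\beta>0$ for
all $j$ if $K\not\equiv0$.
\end{setup}

\subsection{Harder--Narasimhan filtrations}

Let $W\to X$ be an adapted alteration. For a subquotient $\cG$ of $\Omega_X^{[1]}$, let $\cG^W$ be the
reflexive hull of the corresponding subquotient of $\Omega^W_X$, formed with saturated subsheaves. The
next proposition is the computation of \cite{Miy87,IMM24}, carried out for nef polarizations.

\begin{prop}\label{prop-HN}
Consider Setup~\ref{setup}.
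\begin{itemize}
\item[$(0)$] If $K\equiv0$, then $\Omega^W_X$ is $\beta$-flat.
\item[$(1)$] If $\nu(K)=1$, then $\Omega_X^{[1]}$ has a filtration with pieces $\cG_1,\dots,\cG_l$ such
that $\cG_i^W$ is $\beta$-flat and $(c_1(\cG_i^W)-\lambda_iK)\beta\equiv0$. Here $\lambda_i\in\Q$, and
$\lambda_1>0$ for the subsheaf $\cG_1$.
\item[$(2)$] If $\nu(K)\ge2$, then there is a saturated subsheaf $\cG\subset\Omega^{[1]}_X$ of rank two,
with quotient $\cQ$, such that $\cG^W\oplus\cO_W$ and $\cQ^W$ are $\beta$-flat and
$c_1(\cQ^W)\beta\equiv0$.
\end{itemize}
\end{prop}

\begin{proof}
For every subsheaf $\cE\subset\Omega_X^{[1]}$, the class $K-c_1(\cE)$ is pseudo-effective. This gives (0).

(1) Let $A$ be ample on $X$, and let $\cE_k$ be the steps of the Harder--Narasimhan filtration for
$(K+\varepsilon A)\beta$. Since $c_1(\cE_k)(K+\varepsilon A)\beta\ge0$, we have
$-\varepsilon KA\beta\le c_1(\cE_k)K\beta\le K^2\beta=0$. These numbers lie in a discrete set, so they
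vanish for small $\varepsilon$. By (H), $c_1(\cG_i^W)^2\beta\le0$. By \eqref{eq-add},
\[
0=\frac{\Delta(\Omega^W_X)\beta}{n}\ge\sum\frac{\Delta(\cG_i^W)\beta}{r_i}
-\sum\frac{c_1(\cG_i^W)^2\beta}{r_i}.
\]
All terms vanish by Proposition~\ref{prop-star}, and (H) provides the $\lambda_i$. We have $\lambda_1>0$
because $\cG_1$ has positive slope.

(2) Put $d=K^2\beta$. Let $\cG_i$ be the Harder--Narasimhan pieces for $K\beta$, with ranks $r_i$ and slopes
$\mu_1>\dots>\mu_l\ge0$. Put $x=\mu_1/d\le1/r_1$. Proposition~\ref{prop-star}, applied to
$\cG_1^W\oplus\cO_W$ and to $\cG_i^W$ for $i\ge2$, gives
\[
\frac23d=2c_2(\Omega^W_X)\beta\ge d-\frac{c_1(\cG_1^W)^2\beta}{r_1+1}
-\sum_{i\ge2}\frac{c_1(\cG_i^W)^2\beta}{r_i}.
\]
By (H), $c_1(\cG_i^W)^2\beta\le r_i^2\mu_i^2/d$, so the last sum is at most $d\,x(1-r_1x)$. If $r_1=1$, then
Bogomolov's inequality for $\cG_1^W\oplus\cO_W$ reads $c_1(\cG_1^W)^2\beta\le0$. We would get
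$\frac23\ge1-x+x^2\ge\frac34$, which is false. Hence $r_1\ge2$, $x\le\frac12$, and
\[
\frac23\ge1-x+\frac{r_1}{r_1+1}x^2\ge1-x+\frac23x^2\ge\frac23 .
\]
Equality holds throughout. Thus $r_1=2$, $x=\frac12$, $l=2$ and $\mu_2=0$. Both Bogomolov inequalities are
equalities, and $c_1(\cG_2^W)^2\beta=0$. By (H), $c_1(\cG_2^W)\beta\equiv0$.
\end{proof}

\subsection{A volume estimate}

The next lemma gives a special Fujita approximation. Such approximations exist for every big line bundle by
a theorem of Trusiani \cite{Tru26}. We include a direct proof in the case that we need.

\begin{lem}\label{lem-fujita}
Let $N$ be a reduced divisor on $W$ with $N=N_\sigma(N)$. There are $v>0$, smooth birational models
$W_j\to W$ and nef divisors $\xi_j$ on $W_j$ such that
\[
\xi_j^n\to v,\qquad B\xi_j^{n-1}\to v,\qquad (N+K_{W_j/W})\,\xi_j^{n-1}\to0 .
\]
\end{lem}

\begin{proof}
For a large integer $b$, the big divisor $\xi=B+bN$ satisfies $N_\sigma(\xi)\ge N$. Put $v=\vol(\xi)$, and
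write $|j\xi|=|M_j|+F_j$ on a resolution of the base ideal. Then $M_j^n=vj^n+o(j^n)$ by Fujita's theorem, and
$F_jM_j^{n-1}=o(j^n)$ by the orthogonality estimate \cite[Theorem~4.1]{BDPP13}. Since $F_j\ge jN$, we obtain
\begin{equation}\label{eq-fuj}
NM_j^{n-1}=o(j^{n-1}),\qquad BM_j^{n-1}=vj^{n-1}+o(j^{n-1}).
\end{equation}

The first jet bundles satisfy $J^1(j\xi)\cong J^1(\xi)\otimes\cO((j-1)\xi)$. Choose $a\ge1$ such that
$J^1(\xi)^\vee\otimes\cO(\xi+aB)$ is globally generated. Then all first partial derivatives of local equations
of members of $|j\xi|$ lie in the base ideal of $|j\xi+aB|$. Let $W_j$ resolve the base ideals of $|j\xi|$ and
$|(j+a)\xi|$. As $(j+a)\xi=(j\xi+aB)+abN$, these derivatives have order at least $\ord_E(F_{j+a}-abN)$ along
every prime divisor $E$ of $W_j$. Put
\[
R_j:=F_j+abN-F_{j+a}\ge0,\qquad\text{so that}\quad M_{j+a}\sim M_j+aB+R_j .
\]

Let $E$ be exceptional over $W$ with $EM_j^{n-1}>0$. Then $w:=\ord_EF_j$ is positive, since otherwise $|M_j|$
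would contract $E$. Choose local equations $f_1,\dots,f_n$ of members of $|j\xi|$, of order $w$ along $E$, such
that $f_2/f_1,\dots,f_n/f_1$ are algebraically independent on $E$. The form
$df_1\wedge\dots\wedge df_n$ has order exactly $nw-1$ along $E$. Writing it in coordinates on $W$, we get
\[
nw-1\ge\ord_EK_{W_j/W}+n\ord_E(F_{j+a}-abN).
\]
Hence $\ord_EK_{W_j/W}\le n\ord_ER_j$, and so
\[
\tfrac1nK_{W_j/W}M_j^{n-1}\le R_jM_j^{n-1}\le M_{j+a}^n-(M_j+aB)^n
\le M_{j+a}^n-M_j^n-naBM_j^{n-1}.
\]
Sum over the multiples $j$ of $a$ up to $J$. By \eqref{eq-fuj}, the right-hand sides add up to $o(J^n)$. Thus a
subsequence of $\xi_j=M_j/j$ has the required properties.
\end{proof}

\begin{prop}\label{prop-volume}
Let $N$ be a reduced snc divisor on $W$ with $N=N_\sigma(N)$, and let $\Gamma$ be a $\Q$-divisor supported on
$N$ with coefficients in $[0,1)$. Let $\cF\subset T_W$ be a saturated subsheaf of rank $p\ge1$ such that
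$c_1(\cF)$ is numerically equivalent to an $\R$-divisor supported on $N$. Then
$\vol(K_W+\Gamma+\varepsilon B)=O(\varepsilon^p)$ as $\varepsilon\to0^+$.
\end{prop}

\begin{proof}
Fix $j$ and $0<\varepsilon\le1$ with $K_W+\Gamma+\varepsilon B$ big. On a model $W'$ dominating $W_j$, write this
divisor as the sum of an effective divisor and an ample divisor $T$ with
$T^n\ge\frac12\vol(K_W+\Gamma+\varepsilon B)$. Since $(W,\Gamma)$ is klt, we may write
\[
K_{W'}+\varepsilon B\equiv T+\sum e_kE_k ,
\]
where $\sum E_k$ is snc, $e_k>-1$, and the negative part $E^-$ of $\sum e_kE_k$ is at most the pull-back of $N$.
Let $\cF'\subset T_{W'}$ be the saturated subsheaf induced by $\cF$. Pulling back
$\det\cF\to\Omega_W^{n-p}\otimes\cO(-K_W)$ shows that $c_1(\cF')-c_1(\cF)+K_{W'/W}$ is effective. We claim that
every ample $\xi$ on $W'$ satisfies
\begin{equation}\label{eq-MA}
T^n(\xi^n)^{n-1}\le n^nu^p\,(T\xi^{n-1})^{n-p},\qquad
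u:=\big(\varepsilon B+E^--c_1(\cF')\big)\xi^{n-1}\ge0 .
\end{equation}
By continuity this then holds for $\xi=\xi_j$. For this choice $u\le\varepsilon v+o(1)$ as $j\to\infty$, and
$T\xi_j^{n-1}$ is bounded independently of $j$ and $\varepsilon$. The proposition follows.

To prove the claim, fix a K\"ahler form $\omega_0$ on $W'$ and a semipositive form $\vartheta\in c_1(B)$. Let $s_k$
be the equation of $E_k$, and let $\vartheta_k$ be the curvature of a smooth metric on $\cO(E_k)$. For $\delta>0$ put
\[
\vartheta_{k,\delta}:=\vartheta_k+dd^c\log(|s_k|^2+\delta)\ge-\chi_\delta\,\omega_0,\qquad
\chi_\delta:=C\sum_k\frac{\delta}{|s_k|^2+\delta}.
\]
By the theorems of Aubin and Yau, there are K\"ahler forms $\omega_T=\omega_{T,0}+dd^c\varphi$ in $c_1(T)$ and $\omega$
in $c_1(\xi)$ with
\[
\omega_T^n=e^{\varphi}\prod_k(|s_k|^2+\delta)^{e_k}\,dV,\qquad \omega^n=\frac{\xi^n}{T^n}\,\omega_T^n .
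\]
Here $\omega_{T,0}$ and $dV$ are independent of $\delta$, and $dV$ is chosen so that
\[
\operatorname{Ric}\omega=-\omega_T+\varepsilon\vartheta-\sum e_k\vartheta_{k,\delta}.
\]
Jensen's inequality bounds $\int\varphi\,dV$, and hence $\sup\varphi$, from above uniformly in $\delta$. So the
densities are bounded in $L^{1+c}$ for some $c>0$, and the normalized potentials of $\omega$ are uniformly bounded
\cite{Kol98}. By the Chern--Levine--Nirenberg inequality, $\int\big|\log|s_k|\big|\,\omega_0\wedge\omega^{n-1}$ is
bounded. Therefore $\int\chi_\delta\,\omega_0\wedge\omega^{n-1}\to0$ as $\delta\to0$.

Let $\tr_{\cF'}$ denote the $\omega$-trace of a form restricted to $\cF'$. The Chern--Weil formula for subsheaves gives
$c_1(\cF')\xi^{n-1}\le\frac1n\int\tr_{\cF'}(\operatorname{Ric}\omega)\,\omega^n$. Every semipositive form $\psi$
satisfies $0\le\frac1n\tr_{\cF'}(\psi)\,\omega^n\le\psi\wedge\omega^{n-1}$. Applying this to $\vartheta$ and to
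$\vartheta_{k,\delta}+\chi_\delta\omega_0$, we find
\[
\frac1n\int\tr_{\cF'}(\omega_T)\,\omega^n\le u+o(1)\qquad(\delta\to0).
\]
By Hadamard's inequality, at every point where $\cF'$ is a subbundle,
\[
T^n/\xi^n=\omega_T^n/\omega^n\le(\tr_{\cF'}\omega_T)^p(\tr_\omega\omega_T)^{n-p}.
\]
Take $n$-th roots, integrate against $\omega^n$, and apply H\"older's inequality. Letting $\delta\to0$ gives
\eqref{eq-MA}.
\end{proof}

\subsection{The crepant contraction}

\begin{prop}\label{prop-contr}
In Setup~\ref{setup} we have $\nu(K)\le2$. There is a crepant birational contraction $\phi\colon X\dashrightarrow Y$
onto a minimal $\Q$-factorial projective klt variety which is an open embedding on $X\setminus N$ and contracts every
component of $N$.
\end{prop}

\begin{proof}
Fix $\varepsilon_0>0$ with $(X,\varepsilon_0N)$ klt and $k$ with $kK$ Cartier. Put
$\varepsilon=\varepsilon_0/(1+2nk)$. Let $W\to X$ be a log resolution of $(X,N)$. Since $K$ is nef, on $W$ we have
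\[
P:=P_\sigma(K+\varepsilon N)=K+N',
\]
where $N'$ is effective and supported over $N$. We show that $N'=0$.

\step{Step 1: $K^3B^{n-3}=N'K^2B^{n-3}=0$.}

This is clear if $\nu(K)\le1$, so assume $\nu(K)\ge2$. Let $\widetilde N$ be the sum of the strict transform of $N$ and
all exceptional prime divisors. It is orthogonal to $A\beta$ for $A$ ample on $X$, so
$\widetilde N=N_\sigma(\widetilde N)$ by Lemma~\ref{lem-null}(1). Take $\cG$ and $\cQ$ from Proposition~\ref{prop-HN}(2).
The class $c_1(\cQ)$ is pseudo-effective and $c_1(\cQ)A\beta=0$. By Lemma~\ref{lem-null}(1), its pull-back is numerically
equivalent to a divisor supported on $\widetilde N$. So Proposition~\ref{prop-volume} applies to the annihilator
$\cF\subset T_W$ of $\cG$, which has rank $n-2$. Choose $\Gamma$ so that $K_W+\Gamma-(K+\varepsilon N)$ is effective. We get
$\vol(P+\delta B)=O(\delta^{n-2})$.

Since $P$ is movable, on a higher model $P+\delta B$ is numerically the sum of a nef $\R$-divisor $T$ and an effective
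exceptional divisor. Hence
\[
\vol(2P+2\delta B)\ge(T+K+\delta B)^n\ge\delta^{n-3}\,PK^2B^{n-3}.
\]
Letting $\delta\to0$ gives $PK^2B^{n-3}=0$. This proves the claim, and shows that $\nu(K)\le2$.

\step{Step 2: $N'=0$.}

Let $\zeta$ be a nef product of degree $n-3$. By Step 1, $N'^2K\zeta=N'PK\zeta\ge0$. Also $N'\beta\equiv0$.
Lemma~\ref{lem-descent} with $L=K$ gives $N'KB^{n-2}=0$; this holds trivially if $K\equiv0$. Consequently
$N'^2B\zeta=N'PB\zeta\ge0$. Lemma~\ref{lem-descent} with $L=B$ gives $N'B^{n-1}=0$.

\step{Step 3: Construction of $Y$.}

We have shown that $N_\sigma(K+\varepsilon N)=\varepsilon N$. By \cite{BCHM10}, a $(K+\varepsilon N)$-MMP with scaling of an
ample divisor contracts all components of $N$ after finitely many steps. Let $Y$ be the model reached at that point.

Let $R$ be the first extremal ray. As $K$ is nef, both $N$ and $K+\varepsilon_0N$ are negative on $R$. By \cite{Kaw91}, the
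ray contains a curve $C$ with $(K+\varepsilon_0N)C\ge-2n$. Since
\[
K+\varepsilon_0N+2nkK=(1+2nk)(K+\varepsilon N)
\]
is negative on $C$, we get $kKC<1$, so $KC=0$. The step is therefore crepant, and it is an isomorphism outside $N$. It keeps
$kK$ nef and Cartier, and it keeps the pair with boundary $\varepsilon_0N$ klt. The same argument applies to all later steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
The first assertion is contained in Proposition~\ref{prop-contr}. If $K_X$ is big and $\nu(H)\ge n-1$, then the collection
$H,\dots,H$ is critical and $K_X^2H^{n-2}>0$ by (P). Since $\nu(K_X)=n\ge3$, equality cannot hold.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Assume Setup~\ref{setup} with a supercritical collection. Let $Y$ be as in Proposition~\ref{prop-contr}, let $A$ be ample on
$Y$, and let $Y'\to Y$ be a maximally quasi-\'etale cover. We will show that
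\begin{equation}\label{eq-goal}
M(Y)A^{n-2}\le0 .
\end{equation}
By \cite[Theorem~1.2]{IMM24}, equality then holds and $Y$ is standard. This proves (B) and the ``only if'' part of (A).

Choose an alteration $W$ which is adapted to both $X$ and $Y$. Every null divisor of $W$ is contracted in $Y$, because the prime
divisors of $Y$ are the non-null prime divisors of $X$. So Corollary~\ref{cor-exchange} applies to $W\to Y$. The filtrations of
Proposition~\ref{prop-HN} induce filtrations of $\Omega_Y^{[1]}$ and $\Omega_{Y'}^{[1]}$. We denote the reflexive hulls of their
pieces by the same letters.

\subsection{Case of \texorpdfstring{$\nu(K_X)\le1$}{nu at most 1}}

If $K\equiv0$, then \eqref{eq-goal} follows from Proposition~\ref{prop-HN}(0) and Corollary~\ref{cor-exchange}. Assume now that
$\nu(K)=1$.

\step{Step 1: The pieces $\cG_i$ on $Y$.}

By Corollary~\ref{cor-exchange}, each $\cG_i$ is $A$-semistable with $\widehat\Delta(\cG_i)A^{n-2}=0$. For divisible $m$, the
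sheaf $\cO_W\oplus\cO_W\big(m(c_1(\cG_i^W)-\lambda_iK)\big)$ is $\beta$-flat too. The corollary shows that
$c_1(\cG_i)-\lambda_iK_Y$ has degree zero and square zero with respect to $A$. By the Hodge index theorem,
$c_1(\cG_i)\equiv\lambda_iK_Y$. By (F1), $\End\cG_i$ is flat on $Y'$, so $\widehat\Delta(\cG_i)$ vanishes on all products of
divisors. By (F2) for $\cG_1\oplus\cO$, the subsheaf $\cG_1\subset\Omega^{[1]}_{Y'}$ is locally free.

\step{Step 2: There is a fibration $f\colon Y\to C$ onto a curve, with general fibre $F$, such that $K_Y\equiv\lambda F$.}

Let $\widetilde Y\to Y'$ be a log resolution. It is not special in the sense of Campana. This is the argument of
\cite[Lemma~4.2(2)]{IMM24}, which uses only the sheaf $\cG_1$ of Step 1. Indeed, if $\widetilde Y$ were special, the monodromy of
the projectively flat bundle $\cG_1$ would be virtually abelian \cite[Theorem~7.8]{Cam04}. On a finite \'etale cover, which is
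again special, $\cG_1$ would have a line subbundle of class $\lambda_1K_Y/\rk\cG_1$. But the cotangent bundle of a special manifold
has no rank one subsheaf of numerical dimension one \cite[Theorem~A]{PRT22}.

Hence there is a line bundle $\mathcal L\subset\Omega^p_{\widetilde Y}$ with $\kappa(\mathcal L)=p\ge1$. Take a pencil in a multiple
of $\mathcal L$, and push two general members of its moving part forward to $Y$. We obtain non-zero effective divisors $P_1\sim P_2$
without common components. By \cite{CP19}, $cK_Y-P_1$ is pseudo-effective for some $c>0$. Thus
\[
0\le P_1P_2A^{n-2}\le c\,K_YP_2A^{n-2}\le c^2K_Y^2A^{n-2}=0 .
\]
Since $Y$ is $\Q$-factorial, $P_1$ and $P_2$ are disjoint, and they define $f$. The Hodge index theorem gives $K_Y\equiv\lambda F$.

\step{Step 3: $F$ is a quasi-\'etale quotient of an abelian variety.}

The fibre $F$ is klt with $K_F\equiv0$, so $\Omega_F^{[1]}$ is polystable \cite[Theorem~A]{Gue16}. In codimension one,
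$\Omega_Y^{[1]}|_F$ is an extension of $\Omega_F^{[1]}$ by $\cO_F$. It is therefore semistable of degree zero. Its pieces $\cG_i|_F$
have degree zero, so they are semistable as well. By Step 1, $\widehat\ch_2(\cG_i|_F)A^{n-3}=0$.

A stable reflexive sheaf of degree zero has $\widehat\ch_2A^{n-3}\le0$. This number does not decrease when a reflexive sheaf is replaced
with the reflexive hull of a graded sheaf \cite[Lemma~2.13]{IMM24}. It therefore vanishes for all reflexive Jordan--H\"older factors of
$\Omega_Y^{[1]}|_F$. The stable summands of $\Omega_F^{[1]}$ are among these factors. Hence
$\widehat c_2(\Omega^{[1]}_F)A^{n-3}=0$, and (F1) gives the claim.

\step{Step 4: Proof of \eqref{eq-goal}.}

Spread out the cover of Step 3. After an \'etale base change over an open subset of $C$, the variety $Y$ becomes a quasi-\'etale quotient
of an abelian scheme. So $Y$ has quotient singularities along $F$. The cotangent bundle of an abelian scheme is an extension of trivial
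bundles on each fibre. Consequently $\Omega^W_Y$ is numerically flat on the general fibres of $W\to C$.

The sheaves $\Omega^W_Y$ and $\Omega^W_X$ agree over $X^\circ\setminus N$, whose complement is negligible. Hence
$\Delta(\Omega^W_Y)\beta=\Delta(\Omega^W_X)\beta=0$, and $\Omega^W_Y$ satisfies condition (b) of Theorem~\ref{thm-exchange}.
Corollary~\ref{cor-exchange} gives $\widehat\Delta(\Omega_Y^{[1]})A^{n-2}\le0$. Since $K_Y^2\equiv0$, this is \eqref{eq-goal}. \qed

\subsection{Case of \texorpdfstring{$\nu(K_X)\ge2$}{nu at least 2}}

Take $\cG$ and $\cQ$ from Proposition~\ref{prop-HN}(2). In the proof of Proposition~\ref{prop-contr} we saw that $c_1(\cQ)$ is numerically
supported on $N$, so $c_1(\cQ)\equiv0$ on $Y$. By Corollary~\ref{cor-exchange}, the sheaves $\cQ$ and $\cG\oplus\cO_Y$ are $A$-semistable
with $\widehat\Delta A^{n-2}=0$. By (F1) and (F2), on $Y'$ the sheaf $\cQ$ is a flat vector bundle and $\cG$ is locally free. Moreover
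\[
\big(3c_2(\cG)-c_1(\cG)^2\big)A^{n-2}=\tfrac12\Delta(\cG\oplus\cO_{Y'})A^{n-2}=0 .
\]
To prove \eqref{eq-goal}, it is thus enough to show that $\Omega^{[1]}_{Y'}\cong\cG\oplus\cQ$. We follow the method of
\cite[Section~5]{LPT18}.

Put $L=\det\cG$ and $L_0=\det\cQ$. These are line bundles with $K_{Y'}=L+L_0$, where $L$ is nef and $L_0\equiv0$. In particular $Y'$ has
canonical singularities. On a resolution $\rho\colon\widetilde Y\to Y'$ we have $K_{\widetilde Y}=L+L_0+E$, with $E$ effective and
exceptional. Since reflexive forms on klt spaces extend to resolutions \cite{GKKP11}, the inclusion of $\cG$ defines a non-zero form
$\sigma\in H^0(\widetilde Y,\Omega^2_{\widetilde Y}\otimes L^{-1})$.

Let $e^{-\varphi}$ be a singular metric on $L$ with semipositive curvature. By Demailly's theorem \cite{Dem02},
$\partial\sigma+\partial\varphi\wedge\sigma=0$. Hence $e^\varphi\bar\sigma$ is a bounded $\bar\partial$-closed $(0,2)$-form with values in $L$.
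For a K\"ahler form $\omega$, its Serre pairing with the class
\[
[\sigma\wedge\omega^{n-2}]\in H^{n-2}(\widetilde Y,K_{\widetilde Y}-L)=H^{n-2}(\widetilde Y,L_0+E)
\]
is $\int e^\varphi\,\bar\sigma\wedge\sigma\wedge\omega^{n-2}\ne0$.

The singularities of $Y'$ are rational, so $R\rho_*\cO_{\widetilde Y}=R\rho_*\cO_{\widetilde Y}(E)=\cO_{Y'}$. The above class therefore comes
from $H^{n-2}(\widetilde Y,L_0)$. As $L_0$ is unitary flat, Hodge theory represents it by $\bar\psi$ for some
$\psi\in H^0(\widetilde Y,\Omega_{\widetilde Y}^{n-2}\otimes L_0^{-1})$. The non-vanishing of the pairing shows that $\sigma\wedge\psi\ne0$.
This is a section of $\cO_{\widetilde Y}(E)$, so it vanishes nowhere on $Y'_{\rm reg}$.

On $Y'_{\rm reg}$, it follows that $\cG$ is a subbundle and that $\psi$ restricts to a nowhere vanishing top degree form on its annihilator
$\cF=\cQ^\vee$. The map
\[
T_{Y'_{\rm reg}}\longrightarrow{\textstyle\bigwedge^{n-3}}\cF^\vee\otimes L_0^{-1},\qquad v\longmapsto(\iota_v\psi)|_{\cF},
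\]
is then an isomorphism on $\cF$. So $\cF$ is a direct summand, and the splitting extends to $Y'$ by reflexivity. \qed

\subsection{The converse and optimality}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
Suppose that $X\dashrightarrow Y$ is as in (A), and let $Y'\to Y$ be a quasi-\'etale cover of type (i), (ii) or (iii). Then
$3c_2(Y')-c_1(Y')^2=0$ in rational cohomology. For type (ii) this holds because $\Omega^1_{Y'}$ is an extension of bundles pulled back from
a curve. Choose $W$ adapted to $X$ and dominating $Y'$. Outside a negligible set, $\Omega^W_X$ agrees with the pull-back of $\Omega^1_{Y'}$.
By Subsection~\ref{ss-chern}, $M(X)\beta=0$. This completes (A).

For (C) we may assume $I=\{1,\dots,k\}$. Let $X=C_1\times C_2\times E^{n-2}$, where $C_1,C_2$ are curves of genus two and $E$ is elliptic. Let
$H_1=\dots=H_k$ be the pull-back of an ample divisor from the first $k+1$ factors, and let the other $H_j$ be ample. The numerical dimensions
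are as stated. The class $M(X)H_1\cdots H_k=K_{C_1}K_{C_2}H_1^k$ has degree $k+2$ and comes from a variety of dimension $k+1$. So it vanishes,
and \eqref{eq-M} holds.

Since $X$ contains no rational curves, a birational map to $X$ from a standard variety $Y$, which has quotient singularities, would be a
morphism. As $X$ is smooth and $K_Y$ is nef, it would be an isomorphism by the negativity lemma. This is impossible, because $M(X)\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-single}]
The divisor $K_X+H$ is semi-ample by the base point free theorem. If $Y$ is standard, then it is $\Q$-factorial, so the exceptional locus of
$\phi$ is a divisor. The stated condition says that it is negligible. The ``if'' part thus follows from Theorem~\ref{thm-main}(A).

Conversely, take $X\dashrightarrow Y$ from Theorem~\ref{thm-main}(B), and let $H_Y$ be the push-forward of $H$. It is a limit of divisors without
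fixed components. We claim that any such divisor $P$ is nef on the smooth cover $Y'$, which is an abelian scheme over a base of dimension at
most two. Translations by torsion sections exist after \'etale base change and preserve numerical classes. So a curve $C$ with $PC<0$ would force
all fibres meeting $C$ into the base locus. Then $Y'$ is of type (iii) and $C$ lies in a fibre. But such a curve moves to a general fibre, where
$P$ is nef. This proves the claim, and $H_Y$ is nef.

On a common resolution, $H_Y=H+G$ with $G$ effective and supported on null divisors. Hence $H_YH^{n-1}=H^n\le H_Y^n$. This is the equality case
of the Khovanskii--Teissier inequality, so $H_Y\equiv H$ by \cite{BFJ09}, and $G=0$. Therefore $K_X+H$ and $K_Y+H_Y$ have the same pull-back.
Finally $K_Y+H_Y$ is ample. Otherwise the birational contraction that it defines on $Y'$ would contract a rational curve \cite{Kaw91}, and $Y'$
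has none. So $X\dashrightarrow Y$ is the morphism defined by $K_X+H$, and its exceptional divisors are null.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[Cao13]{Cao13} J.~Cao, \emph{A remark on compact K\"ahler manifolds with nef anticanonical bundles and its applications}, preprint, 2013.

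\bibitem[CP19]{CP19} F.~Campana, M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CS20]{CS20} X.~Chen, S.~Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020).

\bibitem[Dem02]{Dem02} J.-P.~Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[Eno88]{Eno88} I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, in: Lecture Notes in Math. 1339, Springer, 1988.

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[GKP16a]{GKP16a} D.~Greb, S.~Kebekus, T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

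\bibitem[GKP16b]{GKP16b} D.~Greb, S.~Kebekus, T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[GKPT19]{GKPT19} D.~Greb, S.~Kebekus, T.~Peternell, B.~Taji, \emph{The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016).

\bibitem[HS21]{HS21} F.~Hao, S.~Schreieder, \emph{Equality in the Bogomolov--Miyaoka--Yau inequality in the non-general type case}, J. Reine Angew. Math. 775 (2021).

\bibitem[HX22]{HX22} J.~Hu, J.~Xiao, \emph{Hard Lefschetz properties, complete intersections and numerical dimensions}, preprint, 2022.

\bibitem[HX23]{HX23} J.~Hu, J.~Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, I}, arXiv:2309.05008.

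\bibitem[IJZ26]{IJZ26} M.~Iwai, S.~Jinnouchi, S.~Zhang, \emph{Semipositivity of the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem[IMM24]{IMM24} M.~Iwai, S.~Matsumura, N.~M\"uller, \emph{Minimal projective varieties satisfying Miyaoka's equality}, arXiv:2404.07568.

\bibitem[Jin26]{Jin26} S.~Jinnouchi, \emph{The Kobayashi--Hitchin correspondence for nef and big classes}, arXiv:2603.10312.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991).

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Ko{\l}98]{Kol98} S.~Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

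\bibitem[Lan22]{Lan22} A.~Langer, \emph{Bogomolov's inequality and Higgs sheaves on normal varieties in positive characteristic}, arXiv:2210.08767.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[Lgt75]{Lgt75} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[LPT18]{LPT18} F.~Loray, J.~V.~Pereira, F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[LT18]{LT18} S.~Lu, B.~Taji, \emph{A characterization of finite quotients of abelian varieties}, Int. Math. Res. Not. (2018).

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Moc06]{Moc06} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque 309 (2006).

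\bibitem[M\"ul26]{Mul26} N.~M\"uller, \emph{Inequalities of Miyaoka--Yau type \& uniformisation of varieties of intermediate Kodaira dimension}, arXiv:2601.15138.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[PRT22]{PRT22} J.~V.~Pereira, E.~Rousseau, F.~Touzet, \emph{Numerically non-special varieties}, Compos. Math. 158 (2022).

\bibitem[SBW94]{SBW94} N.~Shepherd-Barron, P.~M.~H.~Wilson, \emph{Singular threefolds with numerically trivial first and second Chern classes}, J. Algebraic Geom. 3 (1994).

\bibitem[SvH23]{SvH23} Y.~Shenfeld, R.~van Handel, \emph{The extremals of the Alexandrov--Fenchel inequality for convex polytopes}, Acta Math. 231 (2023).

\bibitem[Tru26]{Tru26} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

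\bibitem[Voi96]{Voi96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996).

\end{thebibliography}
\end{document}
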